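\documentclass[a4paper,11pt]{article}

\usepackage{amsmath,amsthm,amssymb}
\usepackage[shortlabels]{enumitem}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{conjecture}{Conjecture}

\setenumerate[1]{label=(\thesection.\arabic*)}
\newcommand{\e}{\hfill{\tiny $\blacksquare$}}

\title{{\bf $tP_2$-Free Graphs are Colorable with $\widetilde{O}(t\chi_f^2)$ Colors}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
We prove that every graph with at least one edge satisfies $\chi\le 40\nu\chi_f^2\log(\nu\chi_f)$, where $\nu$ is the size of a largest induced matching and $\chi_f$ is the fractional chromatic number. Wagon's bound for $tP_2$-free graphs has degree $2t-2$ in the clique number $\omega$, and that degree has to grow with $t$. In terms of $\chi_f$, a nearly quadratic bound thus holds for every $t$. We deduce that a hereditary class has the Erd\H{o}s--Hajnal property if and only if its chromatic number is bounded by a polynomial in $\nu$ and $\omega$. In particular, such a bound holds for $P_t$-free graphs, for every $t$. For $2P_2$-free graphs we lower the exponent of $\chi_f$ to $1.62$. The exponent cannot be less than $5/4$ for $2P_2$-free graphs, or less than $3/2$ for $3P_2$-free graphs. As an application, for each fixed $t$ we color $k$-colorable $tP_2$-free graphs with $O(tk^2\log(tk))$ colors in expected polynomial time.
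\end{abstract}

\section{Introduction}

Graphs are finite, simple and nonempty, and $\log$ is the logarithm to base $2$. A graph is \emph{$H$-free} if none of its induced subgraphs is isomorphic to $H$. A class of graphs is \emph{hereditary} if it is closed under taking induced subgraphs. We write $P_n$ and $C_n$ for the $n$-vertex path and cycle, and $tP_2$ for the graph formed by $t$ disjoint edges. An induced copy of $tP_2$ is an \emph{induced matching of size $t$}, and $\nu(G)$ is the largest size of an induced matching in $G$.

The chromatic number, clique number and stability number of $G$ are $\chi(G)$, $\omega(G)$ and $\alpha(G)$. The \emph{fractional chromatic number} $\chi_f(G)$ is the least total weight of a nonnegative weighting of the stable sets under which the sets containing any given vertex have total weight at least $1$. Thus $\omega(G)\le\chi_f(G)\le\chi(G)$ and $\nu(G)\le\alpha(G)$. We omit $G$ when no confusion can arise.

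Wagon \cite{Wa80} showed that $2P_2$-free graphs satisfy $\chi\le\binom{\omega+1}{2}$, and that $tP_2$-free graphs satisfy $\chi=O(\omega^{2t-2})$. For $t=2$ and $\omega=3$, Gaspers and Huang \cite{GH19} found the optimal bound, which is $4$. The degree of Wagon's polynomial has to grow with $t$. Indeed, graphs with $\alpha<t$ are $tP_2$-free, and by the Ramsey bounds of Brada\v{c} \cite{Br26} they can have $\chi\ge\omega^{t-1-o(1)}$. Gy\'arf\'as \cite{Gy87} gave a bound exponential in $\omega$ for $P_t$-free graphs. Whether a polynomial suffices, a question raised in \cite{ELMM13}, is a central problem of the area.

\begin{conjecture}\label{conj:path}
For every $t$ there is $d$ such that every $P_t$-free graph satisfies $\chi\le\omega^d$.
\end{conjecture}

The conjecture was proved for $t=5$ by Nguyen \cite{Ng5}, and very recently for $t=7$ \cite{P7}. For general $t$, a bound of the form $\omega^{O(\log\omega)}$ is known \cite{QP}. A hereditary class has the \emph{Erd\H{o}s--Hajnal property} if there is $c>0$ such that each $n$-vertex member has $\max\{\alpha,\omega\}\ge n^c$. Conjecture~\ref{conj:path} implies this property for $P_t$-free graphs, and that consequence was established by Nguyen \cite{NgEH} and by Huang, Zhou and Zhou \cite{HZZ}. The difficulty in going back is that the property concerns the number of vertices, and so says little about coloring a graph with large stable sets.

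Our main result is an inequality valid for all graphs.

\begin{theorem}\label{thm:main}
Every graph with at least one edge satisfies $\chi\le 40\,\nu\,\chi_f^2\log(\nu\chi_f)$.
\end{theorem}

Applying Wagon's theorem with $\omega\le\chi_f$ gives only $\chi=O(\chi_f^{2\nu})$. Theorem~\ref{thm:main} takes $\nu$ out of the exponent. It can also be compared with the bound $\chi\le\chi_f(1+\ln\alpha)$ of Lov\'asz \cite{Lo75}, since $\alpha$ can be arbitrarily large while $\nu=1$. Some additional parameter is needed, as Kneser graphs have bounded $\chi_f$ and unbounded $\chi$ \cite{Lo78}.

Because the dependence on $\nu$ is polynomial, we can turn the Erd\H{o}s--Hajnal property into a statement about coloring.

\begin{theorem}\label{thm:EH}
\leavevmode
\begin{enumerate}[(a)]
\item A hereditary class has the Erd\H{o}s--Hajnal property if and only if there is $d$ such that every graph in the class satisfies $\chi\le(\nu+\omega)^d$.
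\item For every graph $H$ there is $d$ such that every $H$-free graph satisfies $\chi\le(\nu+\omega)^{d\log(\nu+\omega)}$.
\end{enumerate}
\end{theorem}

Together with \cite{NgEH,HZZ}, part (a) gives the following.

\begin{corollary}\label{cor:path}
For every $t$ there is $d$ such that every $P_t$-free graph satisfies $\chi\le(\nu+\omega)^d$.
\end{corollary}

So a $P_t$-free graph has a clique or an induced matching of size at least a fixed positive power of its chromatic number. The same holds for $C_5$-free graphs, by \cite{CSSS23}. In that class $\nu$ cannot be omitted, because it contains all graphs of girth at least six.

For $2P_2$-free graphs the exponent can be taken below $2$.

\begin{theorem}\label{thm:golden}
For every $\gamma>(1+\sqrt5)/2$ there is $c$ such that every $2P_2$-free graph satisfies $\chi\le c\,\chi_f^{\gamma}$.
\end{theorem}

The gap between $\chi$ and $\chi_f$ really is polynomial, even when $\nu\le2$.

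\begin{theorem}\label{thm:lower}
There are $3P_2$-free graphs with arbitrarily large $\chi$ and $\chi\ge\chi_f^{3/2}/16$. There are $2P_2$-free graphs with arbitrarily large $\chi$ and $\chi\ge\chi_f^{5/4}/12$.
\end{theorem}

These results fall short of the two main questions about $\omega$ alone. We do not prove Conjecture~\ref{conj:path}: Corollary~\ref{cor:path} shows only that a family of counterexamples would need induced matchings of size superpolynomial in $\omega$. Nor do we decide whether Wagon's exponent $2$ is optimal for $2P_2$-free graphs, which goes back to \cite{Gy87}. Theorem~\ref{thm:golden} improves that exponent only for graphs with $\chi_f\le\omega^{1.23}$ or so.

\medskip
\noindent{\bf An application.} Computing $\chi$ is NP-hard already for $2P_2$-free graphs \cite{KKTW01}. Given a $k$-colorable $tP_2$-free graph on $n$ vertices, Wagon's argument finds a coloring with $O(k^{2t-2})$ colors, and greedily removing maximum stable sets finds one with $O(k\log n)$ colors. We obtain a guarantee that is independent of $n$ and whose exponent is independent of $t$.

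\begin{theorem}\label{thm:alg}
For each fixed $t$ there is a randomized algorithm, running in expected polynomial time, that colors every $k$-colorable $tP_2$-free graph with $O(tk^2\log(tk))$ colors. The implied constant is absolute.
\end{theorem}

\begin{proof}
We may assume that the input has an edge. An $n$-vertex $tP_2$-free graph has $n^{O(t)}$ maximal stable sets \cite{FHT93}, and they can be listed in polynomial time \cite{TIAS77}. Compute $\nu$ by exhaustive search, and compute $\chi_f$ and an optimal fractional coloring by linear programming. Draw $\lceil40\nu\chi_f^2\log(\nu\chi_f)\rceil$ maximal stable sets independently, with probabilities proportional to their weights. By Lemma~\ref{lem:half} below, they cover all vertices with probability at least $1/2$. Repeat until they do. The bound follows from $\nu<t$ and $\chi_f\le k$.
\end{proof}

We now outline the proof of Theorem~\ref{thm:main}. We sample stable sets from an optimal fractional coloring and show that they cover the graph. A union bound over the vertices would cost a factor $\log n$. Instead we fix an optimal ordinary coloring and consider one color class at a time. On a single class, each sampled set is determined by at most $\nu$ of its vertices, and it follows that the class meets the sample in few different patterns. The union bound is then taken over only $\chi$ classes. This gives an inequality with $\chi$ on one side and $\log\chi$ on the other.

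Several tools are borrowed. Obtaining an induced matching from a minimal dominating set is a standard step for $tP_2$-free graphs, closely related to the counting of their maximal stable sets \cite{FHT93}. The double sampling in Lemma~\ref{lem:cover} is that of Vapnik and Chervonenkis, as used for $\varepsilon$-nets by Haussler and Welzl \cite{HW87}. Lemma~\ref{lem:ramsey} uses the procedure of Kleitman and Winston \cite{KW82}, and Lemma~\ref{lem:rec} uses Wagon's coloring by pairs of clique vertices. For related upper and lower bounds on transversal numbers of hypergraphs in terms of their fractional versions, see \cite{AKMM02}.

Section~\ref{sec:pre} collects the basic properties that we need. Theorems~\ref{thm:main} and~\ref{thm:EH} are proved in Sections~\ref{sec:round} and~\ref{sec:EH}, and Theorems~\ref{thm:golden} and~\ref{thm:lower} in Sections~\ref{sec:golden} and~\ref{sec:lower}.

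\section{Preliminaries}\label{sec:pre}

A family $\mathcal F$ of subsets of a set $U$ \emph{shatters} $X\subseteq U$ if every subset of $X$ equals $F\cap X$ for some $F\in\mathcal F$. We use the Sauer--Shelah lemma in the following form.

\begin{lemma}[\cite{Sa72}]\label{lem:sauer}
If a family $\mathcal F$ of subsets of a finite set $U$ shatters no set with more than $d$ elements, then $|\mathcal F|\le(|U|+1)^d$.
\end{lemma}

Let $G=(V,E)$ be a graph with at least one edge, and put $\nu=\nu(G)\ge1$ and $W=\chi_f(G)\ge2$. The set of neighbors of a vertex $v$ is $N(v)$. The first three properties are standard.

\begin{enumerate}
\item\label{itm:mu} There is a probability distribution $\mu$ on the maximal stable sets of $G$ under which each vertex belongs to the random set with probability at least $1/W$.

Take an optimal fractional coloring, extend each stable set to a maximal one, and divide the weights by $W$. \e

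\item\label{itm:pi} There is a probability distribution $\pi$ on $V$ such that $\pi(S)\le1/W$ for every stable set $S$.

Divide an optimal solution of the dual linear program by $W$. \e

\item\label{itm:hall} Every $X\subseteq V$ contains a stable set of size at least $|X|/W$.

A set drawn from $\mu$ contains at least $|X|/W$ vertices of $X$ on average. \e
\end{enumerate}

The next three properties are where induced matchings enter.

\begin{enumerate}[resume]
\item\label{itm:dom} Let $B$ be a stable set and $S$ a maximal stable set. There is $D\subseteq S$ with $|D|\le\nu$ such that a vertex of $B$ belongs to $S$ if and only if it has no neighbor in $D$.

Every vertex of $B\setminus S$ has a neighbor in $S$. Choose a minimal $D\subseteq S$ in which every vertex of $B\setminus S$ has a neighbor. By minimality, for each $v\in D$ there is $b_v\in B\setminus S$ with $N(b_v)\cap D=\{v\}$. As $B$ and $S$ are stable, the edges $vb_v$ form an induced matching. Hence $|D|\le\nu$. The vertices of $B\cap S$ have no neighbor in $D$ because $S$ is stable. \e

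\item\label{itm:trace} If $B$ is a stable set and $U\subseteq V$, then the family $\{N(b)\cap U:b\in B\}$ has at most $(|U|+1)^{\nu W}$ members.

Suppose that the family shatters $X\subseteq U$. By \ref{itm:hall}, $X$ contains a stable set $A$ with $|A|\ge|X|/W$. For each $a\in A$ there is $b_a\in B$ with $N(b_a)\cap X=\{a\}$. The vertices $b_a$ are distinct, and none lies in $A$, since each has a neighbor in $A$. So the edges $ab_a$ form an induced matching. This gives $|X|\le\nu W$, and Lemma~\ref{lem:sauer} applies. \e

\item\label{itm:heavy} If $X\subseteq V$ and $\pi(X)\ge2/W$, then some $v\in X$ has $\pi(N(v)\cap X)\ge\pi(X)/(4\nu)$.

Let $Y$ be the vertex set of a maximal induced matching in $G[X]$, so that $|Y|\le2\nu$. The vertices of $X$ with no neighbor in $Y$ lie outside $Y$, and by maximality they form a stable set. Their total weight is at most $1/W\le\pi(X)/2$. Hence the sets $N(y)\cap X$ with $y\in Y$ cover at least half of the weight of $X$. \e
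\end{enumerate}

\section{Round a fractional coloring}\label{sec:round}

This section contains the proof of Theorem~\ref{thm:main}. We keep the notation $G,\nu,W,\mu$ of Section~\ref{sec:pre} and write $\chi=\chi(G)$.

\begin{lemma}\label{lem:cover}
Let $m\ge8W$ be an integer, and let $S_1,\dots,S_m$ be drawn independently from $\mu$. Then
\[
\Pr[S_1\cup\dots\cup S_m\ne V]\le 2\chi\,(2m\nu+1)^{\nu W}\,2^{-m/(2W)}.
\]
\end{lemma}

\begin{proof}
Fix a coloring of $G$ with $\chi$ colors, and let $B$ be one of its classes. Draw $m$ further independent sets $S_{m+1},\dots,S_{2m}$ from $\mu$. For $b\in B$ put $I_b=\{i\le 2m:b\in S_i\}$. Consider two events:
\begin{itemize}
\item $\mathcal E$: some $b\in B$ has $I_b\subseteq\{m+1,\dots,2m\}$;
\item $\mathcal E'$: some $b\in B$ has $I_b\subseteq\{m+1,\dots,2m\}$ and $|I_b|\ge m/(2W)$.
\end{itemize}
Thus $\mathcal E$ says that $S_1,\dots,S_m$ fail to cover $B$.

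\begin{enumerate}
\item\label{itm:sym} $\Pr[\mathcal E]\le2\Pr[\mathcal E']$.

Condition on $S_1,\dots,S_m$, and suppose that they miss $b\in B$. Then $|I_b|$ is binomial with mean $\lambda\ge m/W\ge8$. By Chebyshev's inequality, $|I_b|<\lambda/2$ has probability at most $4/\lambda\le1/2$. \e

\item\label{itm:patterns} For every outcome of $S_1,\dots,S_{2m}$, the family $\{I_b:b\in B\}$ has at most $(2m\nu+1)^{\nu W}$ members.

Apply \ref{itm:dom} to $B$ and $S_i$ to obtain a set $D_i$, and let $U=D_1\cup\dots\cup D_{2m}$. Then $|U|\le2m\nu$, and $I_b=\{i:N(b)\cap D_i=\emptyset\}$ is determined by $N(b)\cap U$. Now use \ref{itm:trace}. \e

\item\label{itm:swap} $\Pr[\mathcal E']\le(2m\nu+1)^{\nu W}2^{-m/(2W)}$.

Independently for each $i\le m$, interchange $S_i$ and $S_{m+i}$ with probability $1/2$. This does not change the distribution of the sequence. Fix the sequence before the interchanges, and let $I$ be one of its sets $I_b$. If $I$ contains both $i$ and $m+i$ for some $i$, then it cannot be carried into $\{m+1,\dots,2m\}$. Otherwise it is carried there with probability $2^{-|I|}$. Sum over the distinct sets $I$ with $|I|\ge m/(2W)$, using \ref{itm:patterns}. \e
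\end{enumerate}

The lemma follows from \ref{itm:sym} and \ref{itm:swap} by summing over the $\chi$ choices of $B$.
\end{proof}

\begin{proof}[{\bf Proof of Theorem~\ref{thm:main}}]
We first show that
\begin{equation}\label{eq:self}
\chi\le4\nu W^2\log(2\nu\chi).
\end{equation}
The right side is at least $8W^2$, so we may assume that $m=\chi-1$ is at least $8W$. No $m$ stable sets cover $V$, and so the probability in Lemma~\ref{lem:cover} equals $1$. Taking logarithms and using $\nu W\ge2$, we get
\[
m\le2W\bigl(\log(2\chi)+\nu W\log(2m\nu+1)\bigr)\le2W(\nu W+1)\log(2\nu\chi)\le3\nu W^2\log(2\nu\chi).
\]
This proves \eqref{eq:self}.

Put $x=2\nu\chi$ and $a=8\nu^2W^2\ge32$. Then \eqref{eq:self} says that $x/\log x\le a$. The function $x/\log x$ is increasing for $x\ge4$, and it exceeds $a$ at $x=2a\log a$ because $2\log a<a$. Hence $x\le2a\log a$. Finally $a\le(\nu W)^5$, and so $\chi\le40\nu W^2\log(\nu W)$.
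\end{proof}

We also record the form that was used in Theorem~\ref{thm:alg}.

\begin{lemma}\label{lem:half}
If $m=\lceil40\nu W^2\log(\nu W)\rceil$, then $m$ sets drawn independently from $\mu$ cover $V$ with probability at least $1/2$.
\end{lemma}

\begin{proof}
Let $L=\log(\nu W)\ge1$. We have $2m\nu+1\le81(\nu W)^2L$, and therefore $\log(2m\nu+1)\le10L$. By Theorem~\ref{thm:main}, $\chi\le m$, so $\log(4\chi)\le11L\le6\nu WL$. It follows that
\[
\log(4\chi)+\nu W\log(2m\nu+1)\le16\nu WL<m/(2W).
\]
Thus the bound in Lemma~\ref{lem:cover} is less than $1/2$.
\end{proof}

\section{Find a Ramsey subgraph}\label{sec:EH}

To prove Theorem~\ref{thm:EH}, we need an induced subgraph that has many vertices and only small stable sets. The next lemma provides one. We continue with the notation of Section~\ref{sec:pre}.

\begin{lemma}\label{lem:ramsey}
If $W\ge4$, then $G$ has an induced subgraph with $\lfloor\sqrt W/2\rfloor$ vertices and stability number at most $6\nu\log W$.
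\end{lemma}

\begin{proof}
For each $X\subseteq V$ with $\pi(X)\ge2/W$, fix a vertex $v(X)$ as in \ref{itm:heavy}. Given a set $I\subseteq V$, start with $X=V$ and $F=\emptyset$, and repeat the following step while $\pi(X)\ge2/W$. Let $v=v(X)$. If $v\in I$, add $v$ to $F$ and delete $N(v)\cup\{v\}$ from $X$. If $v\notin I$, delete only $v$ from $X$. Denote the final sets $F$ and $X$ by $F(I)$ and $C(I)$. Thus $\pi(C(I))<2/W$. Put $f=\lfloor4\nu\ln W\rfloor$.

\begin{enumerate}
\item\label{itm:small} $|F(I)|\le f$.

Each addition to $F$ multiplies $\pi(X)$ by at most $1-1/(4\nu)$, and $\pi(X)\ge2/W$ before the last addition. Hence $|F(I)|\le1+4\nu\ln(W/2)\le4\nu\ln W$. \e

\item\label{itm:container} If $I$ is stable, then $F(I)\subseteq I\subseteq F(I)\cup C(F(I))$.

A vertex of $I$ leaves $X$ only when it is added to $F$, so $I\subseteq F(I)\cup C(I)$. Each vertex examined by the procedure belongs to $I$ if and only if it belongs to $F(I)$. The runs on $I$ and on $F(I)$ are therefore identical, and $C(I)=C(F(I))$. \e
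\end{enumerate}

Let $n=\lfloor\sqrt W/2\rfloor$, and draw $x_1,\dots,x_n$ independently from $\pi$. Every vertex has weight at most $1/W$, so two of the $x_i$ coincide with probability at most $\binom n2/W\le1/8$.

Suppose that the $x_i$ are distinct and that $2f+1$ of them form a stable set. By \ref{itm:small} and \ref{itm:container}, there are disjoint sets of indices $J$ and $J'$, with $|J|\le f$ and $|J'|=f+1$, such that $x_i\in C(\{x_j:j\in J\})$ for all $i\in J'$. For fixed $J$ and $J'$ this has probability at most $(2/W)^{f+1}$, as we see by conditioning on the $x_j$ with $j\in J$. Since $n+1\le\sqrt W$ and $2n\le\sqrt W$, the probability that such $J$ and $J'$ exist is at most
\[
(n+1)^f\,n^{f+1}\,(2/W)^{f+1}\le W^{f/2}\,W^{-(f+1)/2}\le1/2.
\]
So with positive probability the $x_i$ are distinct and induce a graph with stability number at most $2f\le8\nu\ln W\le6\nu\log W$.
\end{proof}

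\begin{proof}[{\bf Proof of Theorem~\ref{thm:EH}}]
Suppose first that $\chi\le(\nu+\omega)^d$ throughout a hereditary class. Take a member with $n\ge2$ vertices, and let $h=\max\{\alpha,\omega\}\ge2$. Since $\nu\le\alpha$, we have $n\le\alpha\chi\le h(2h)^d\le h^{2d+1}$. So the class has the Erd\H{o}s--Hajnal property.

For the remaining statements we may assume that $G$ has an edge. Put $s=\nu+\omega\ge3$. By Theorem~\ref{thm:main},
\begin{equation}\label{eq:chi}
\chi(G)\le40sW^2\log(sW),
\end{equation}
so it suffices to bound $W$, and we may assume that $W\ge16$. By Lemma~\ref{lem:ramsey}, $G$ has an induced subgraph $G'$ with at least $\sqrt W/4$ vertices such that
\[
\max\{\alpha(G'),\omega(G')\}\le6s\log W.
\]

If $G$ belongs to a hereditary class that has the Erd\H{o}s--Hajnal property with exponent $c$, then $(\sqrt W/4)^c\le6s\log W$. As $\log W=O(W^{c/4})$, this gives $W=O(s^{4/c})$, with implied constants depending only on $c$. Part (a) now follows from \eqref{eq:chi} and $s\ge3$.

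Erd\H{o}s and Hajnal \cite{EH89} proved that for every graph $H$ there is $c>0$ such that each $n$-vertex $H$-free graph has $\max\{\alpha,\omega\}\ge2^{c\sqrt{\log n}}$. If $G$ is $H$-free, we therefore have
\[
c\sqrt{\tfrac12\log W-2}\le\log(6s)+\log\log W.
\]
Hence $\log W=O(\log^2s)$, and \eqref{eq:chi} gives part (b).
\end{proof}

\section{Lower the exponent for $2P_2$}\label{sec:golden}

For real $W\ge1$, let $g(W)$ be the largest chromatic number of a $2P_2$-free graph with $\chi_f\le W$. Wagon's bound $\chi\le\binom{\omega+1}{2}\le\omega^2$ shows that $g(W)\le W^2$. Theorem~\ref{thm:golden} comes from the following recurrence.

\begin{lemma}\label{lem:rec}
If $1\le k\le W$, then $g(W)\le6W^2/k+2W\,g(4k)$.
\end{lemma}

\begin{proof}
Let $G$ be $2P_2$-free with $\chi_f(G)\le W$. Take a random stable set as in \ref{itm:mu}, and delete each of its vertices independently with a suitable probability. We obtain a random stable set $S$ such that each event $E_v=\{v\in S\}$ has probability exactly $1/W$. If $u$ and $v$ are adjacent, then $E_u$ and $E_v$ are disjoint.

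Let $b=\lceil W/k\rceil\le2W/k$ and $R_1=V(G)$. For $j=1,2,\dots$, as long as $G[R_j]$ has a clique of size $b$, choose such a clique $D_j$. Let $U_j$ be the union of the events $E_v$ over $v\in D_1\cup\dots\cup D_j$, and define
\begin{align*}
A_j&=\{z\in R_j\setminus D_j: z\text{ has at least two non-neighbors in }D_j\},\\
Z_j&=\{z\in R_j\setminus A_j:\Pr[E_z\cap U_j]\ge1/(2W)\},\\
R_{j+1}&=R_j\setminus(A_j\cup Z_j).
\end{align*}
Note that $D_j\subseteq Z_j$, so the process stops. Let $r$ be the number of cliques chosen, and let $D$ be their union. For $v\in D$ put
\[
Y_v=\{z\in V(G):\Pr[E_z\cap E_v]\ge1/(4kW)\}.
\]

\begin{enumerate}
\item\label{itm:count} $|D|=rb\le2W$, and hence $r\le2k$.

Put $U_0=\emptyset$. Each $v\in D_j$ has $\Pr[E_v\setminus U_{j-1}]\ge1/(2W)$; for $j\ge2$ this holds because $v\in R_j$. The events $E_v$ with $v\in D_j$ are pairwise disjoint. Therefore $1\ge\Pr[U_r]\ge rb/(2W)$. \e

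\item\label{itm:pairs} The set $A_1\cup\dots\cup A_r\cup R_{r+1}$ can be colored with at most $6W^2/k$ colors.

As $G$ is $2P_2$-free, the common non-neighbors of the two ends of an edge form a stable set. So each $A_j$ is covered by $\binom b2$ stable sets. The graph $G[R_{r+1}]$ has no clique of size $b$, so Wagon's bound colors it with at most $b^2$ colors. By \ref{itm:count}, the total is at most $Wb+b^2\le6W^2/k$. \e

\item\label{itm:local} Each $Z_j$ is contained in the union of the sets $Y_v$ with $v\in D$.

Let $z\in Z_j$. For each $i\le j$ we have $z\in R_i\setminus A_i$, so at most one vertex of $D_i$ is equal or nonadjacent to $z$. Thus $E_z$ meets at most $r\le2k$ of the events whose union is $U_j$. One of them meets $E_z$ with probability at least $1/(4kW)$. \e

\item\label{itm:Y} For each $v\in D$, the set $Y_v$ can be colored with at most $g(4k)$ colors.

Conditioned on $E_v$, the stable set $S$ contains each vertex of $Y_v$ with probability at least $1/(4k)$. Hence $\chi_f(G[Y_v])\le4k$. \e
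\end{enumerate}

The sets $A_j$ and $Z_j$, together with $R_{r+1}$, partition $V(G)$. The lemma follows from \ref{itm:count}--\ref{itm:Y}.
\end{proof}

\begin{proof}[{\bf Proof of Theorem~\ref{thm:golden}}]
We may assume that $\gamma<2$. Since $\gamma>(1+\sqrt5)/2$, we have $1+\gamma(2-\gamma)<\gamma$. Choose $W_0$ so that all $W\ge W_0$ satisfy
\[
4W^{2-\gamma}\le W-1\qquad\text{and}\qquad2\cdot4^\gamma\,W^{1+\gamma(2-\gamma)}\le W^\gamma/2,
\]
and let $c=\max\{12,W_0^2\}$. We prove that $g(W)\le cW^\gamma$ by induction on $\lceil W\rceil$. If $W<W_0$, then $g(W)\le W^2\le c$. Otherwise apply Lemma~\ref{lem:rec} with $k=W^{2-\gamma}$, and apply the induction hypothesis to $4k$. This gives
\[
g(W)\le6W^\gamma+2cW(4k)^\gamma\le6W^\gamma+cW^\gamma/2\le cW^\gamma.\qedhere
\]
\end{proof}

\section{Construct graphs with a polynomial gap}\label{sec:lower}

It remains to prove Theorem~\ref{thm:lower}. For every prime power $q$ there are $(q+1)$-regular bipartite graphs of girth $8$ and $12$, with
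\[
N=(q+1)(q^2+1)\qquad\text{and}\qquad N=(q+1)(q^4+q^2+1)
\]
vertices on each side, respectively \cite{Be66}. They are the incidence graphs of generalized quadrangles and hexagons. Take either one, call the vertices on one side \emph{points}, and call the neighborhoods of the vertices on the other side \emph{lines}. Two distinct lines share at most one point. Since there is no cycle of length $6$, three distinct lines that pairwise meet have a common point.

We place a Kneser-type family on each line. The vertices of $G$ are the sets $A$ that are contained in a line and have $|A|>(q+1)/2$. Two vertices are adjacent if they are disjoint. Every vertex $A$ has at least two points, so it lies in a unique line $\ell(A)$. Two vertices that lie in the same line are nonadjacent.

\begin{proof}[{\bf Proof of Theorem~\ref{thm:lower}}]
We establish five properties of $G$.

\begin{enumerate}
\item\label{itm:frac} $\chi_f(G)\le2N/(q+1)$.

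The vertices containing a given point form a stable set. Give each of these $N$ stable sets weight $2/(q+1)$. \e

\item\label{itm:stable} The members of a stable set either lie in one line or have a common point.

Suppose that they lie in at least two lines. These lines pairwise meet, so they all pass through one point $o$. Each member meets a member that lies in a different line, and they can meet only at $o$. \e

\item\label{itm:int} $\chi(G)\ge N/2$.

Take an optimal coloring. Using \ref{itm:stable}, choose for each color class either a common point or a line containing its members. Let $P$ and $L$ be the sets of chosen points and lines. If a line $\ell\notin L$ had fewer than $(q+1)/2$ points in $P$, then $\ell\setminus P$ would be a vertex belonging to no color class. Counting incidences gives $(N-|L|)(q+1)/2\le|P|(q+1)$. Hence $N\le2|P|+|L|\le2\chi(G)$. \e

\item\label{itm:skew} If the edges $A_1A_1'$ and $A_2A_2'$ induce a $2P_2$, then $\ell(A_1)$ and $\ell(A_1')$ are disjoint.

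Write $\ell=\ell(A_1)$ and $\ell'=\ell(A_1')$. These lines are distinct. Suppose that they meet at $o$. The set $A_2$ meets both $A_1$ and $A_1'$. If $\ell(A_2)\notin\{\ell,\ell'\}$, then $\ell(A_2)$ meets both lines at $o$, and so $o\in A_1\cap A_1'$, which is impossible. The same applies to $A_2'$. Thus one of $A_2,A_2'$ lies in $\ell$ and the other lies in $\ell'$. The first meets $A_1'$ and the second meets $A_1$, and again $o\in A_1\cap A_1'$. \e

\item\label{itm:free} The graph $G$ is $3P_2$-free, and it is $2P_2$-free if the girth is $12$.

Suppose that the edges $A_iA_i'$ form an induced matching of size at least $2$, and write $\ell_i=\ell(A_i)$ and $\ell_i'=\ell(A_i')$. By \ref{itm:skew}, $\ell_i$ and $\ell_i'$ are disjoint, while lines with different indices meet. In particular, all these lines are distinct. The lines $\ell_1,\ell_2,\ell_1',\ell_2'$ then give a cycle of length $8$ in the incidence graph, which is impossible if the girth is $12$. If there is a third edge, then both $\ell_1$ and $\ell_1'$ pass through the common point of $\ell_2$ and $\ell_3$, contrary to \ref{itm:skew}. \e
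\end{enumerate}

For girth $8$, properties \ref{itm:frac} and \ref{itm:int} give $\chi_f\le4q^2$ and $\chi\ge q^3/2$, so $\chi\ge\chi_f^{3/2}/16$. For girth $12$, they give $\chi_f\le4q^4$ and $\chi\ge q^5/2$, so $\chi\ge\chi_f^{5/4}/12$. The theorem now follows from \ref{itm:free}.
\end{proof}

\end{document}
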